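# Topology of randomized e-mail networks: bounds for every degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the null model against which e-mail networks are judged to be small worlds, the uniform ensemble of simple graphs with prescribed degrees. For every degree sequence, the mean number of copies of any fixed motif is at most its configuration-model value, up to a vanishing relative correction. The usual estimates for transitivity, path length and outbreak size thereby become one-sided theorems, however heavy the tail. The node-averaged clustering coefficient obeys its usual estimate up to a constant factor if $\langle k^2\rangle^3/(N\langle k\rangle^4)$ stays below $27/4$, and this threshold is sharp. The e-mail network of Ebel, Mielsch and Bornholdt lies below it, and its reported clustering provably exceeds the mean of the null model.

---

Statements about the architecture of a communication network are usually comparisons. A network is a small world if it is more clustered than a random one while its paths stay short [1]. Ebel, Mielsch and Bornholdt [2] found this behavior in an e-mail network with degree exponent 1.81. They compared it with randomly linked networks of the same degrees, using generating-function estimates [3,4], and proposed their clustering estimate as an upper bound. Such estimates ignore that two addresses can be linked only once, a restriction that correlates the degrees when hubs are present [5,6]. Here we show that they nevertheless give bounds for all degree sequences, with one exception whose onset we locate exactly.

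The null model consists of all simple networks on $N$ labeled nodes with given degrees $k_i\ge1$, taken with equal probability. We write $\mathbb E$ for the ensemble average, $\langle\cdot\rangle$ for the average over nodes, $A_{ij}$ for the adjacency matrix, and $\Delta$ for the largest degree. With $(k)_j=k(k-1)\cdots(k-j+1)$, let

$$M=\sum_i k_i,\qquad S_j=\sum_i (k_i)_j,\qquad \nu=\frac{S_2}{M}=\frac{\langle k^2\rangle}{\langle k\rangle}-1,$$

and assume $S_2>0$. The estimates of Ref. [2] for the clustering and the path length are

$$C'=\frac{\nu^2}{M},\qquad \ell'=1+\frac{\ln (N/\langle k\rangle)}{\ln\nu}.\tag{1}$$

Asymptotic statements refer to $M\to\infty$ and are uniform in the degree sequence.

A motif $H$ is a simple graph with $h$ nodes, $m$ links and degrees $q_v\ge1$, the largest of which is $q$. Let $n_H$ count the injective maps of its nodes into the network that send links to links. Our main result is

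$$\mathbb E\,n_H\le\frac{\prod_v S_{q_v}}{M_H^{\,m}},\qquad M_H=M-2(h+q-1)\Delta,\tag{2}$$

whenever $M_H>0$. For fixed $H$, and with no condition on the degrees at all,

$$\mathbb E\,n_H\le\left[1+O\!\left(M^{-1/(2m)}\right)\right]\frac{\prod_v S_{q_v}}{M^{m}}.\tag{3}$$

The last fraction is the standard configuration-model estimate. Complete graphs attain it asymptotically, so the leading constant cannot be lowered.

Earlier results of this kind restrict the degrees. McKay's switching method covers $\Delta^2=o(M)$ [7]. The closest work is by Gao and Ohapkin [8], refined in Ref. [9]. Let $J$ be the sum of the $\Delta$ largest degrees. They show that if $J=o(M)$, a copy of $H$ on prescribed nodes has probability at most $(1+o(1))M^{-m}\prod_v(k_v)_{q_v}$, which gives Eq. (3) in that range. For power laws with exponent $2<\gamma<3$ the asymptotic number of triangles is known [10], and can lie far below Eq. (3). Dense networks have been treated under regularity assumptions [11,12]. A recent approximation in the cut metric [13] needs a diverging mean degree.

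Equation (2) replaces the error parameter $J/M$ by $\Delta/M$. The difference matters for exponents $1<\gamma<2$. At the largest realizable cut-off $\Delta\sim N^{1/\gamma}$ [14], both $J$ and $M$ are of order $\Delta^2$, whereas $\Delta/M\to0$. No estimate of single copies can give Eq. (3) in general. For the degrees $(N-1,2,2,1,\dots,1)$, the two nodes of degree 2 are linked with certainty, although $k_ik_j/M=2/N$. The bound emerges only in the sum over all positions of the motif.

We derive Eq. (2) by removing the links of the motif one at a time. Let $U$ be a set of nodes, and let $X,Y\subseteq U$ have $x$ and $y$ elements. Let $Z\ge0$ depend only on the links inside $U$, and let $f,g$ be nonnegative nondecreasing functions. For nodes outside $U$ put

$$F_a=f(k_a)\prod_{i\in X}A_{ai},\qquad G_b=g(k_b)\prod_{i\in Y}A_{bi}.$$

We claim that, with both sums running over distinct nodes outside $U$,

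$$\big[M-(2|U|+4+x+y)\Delta\big]\;\mathbb E\Big[Z\sum_{a\ne b}F_aG_bA_{ab}\Big]\le\mathbb E\Big[Z\sum_{a\ne b}F_aG_b\,(k_a-x)(k_b-y)\Big].\tag{4}$$

To prove this, fix four distinct nodes $a,b,c,d$ outside $U$. Call $ab$, $ad$, $cb$, $cd$ the cross pairs, and consider

$$D=A_{ab}A_{cd}-A_{ad}A_{cb}.$$

This quantity vanishes unless the linked cross pairs are $\{ab,cd\}$, or $\{ad,cb\}$, or exactly three in number. Exchanging $\{ab,cd\}$ with $\{ad,cb\}$ preserves the degrees and $ZF_aG_b$. The first two cases therefore cancel in $\mathbb E[ZF_aG_bD]$.

In the third case no such exchange is possible, and we compute its contribution instead of discarding it. Let $\chi$ be the indicator of this case. Denote the missing cross pair by $\alpha\beta$, with $\alpha\in\{a,c\}$ and $\beta\in\{b,d\}$. Place two such networks in the same class if

- they agree on $ac$, on $bd$, and on all pairs of the other $N-4$ nodes, and
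- each of these other nodes $i$ has the same values of $A_{ia}+A_{ic}$ and $A_{ib}+A_{id}$ in both.

The factor $Z$ is constant on a class.

A network in a class can be encoded by tokens. Every other node that is linked to exactly one of $a,c$ gives a token to that neighbor. One extra token goes to the member of $\{a,c\}$ that differs from $\alpha$. The degrees fix the numbers $R_a,R_c$ of tokens held, and

$$R_a-R_c=k_a-k_c .$$

Note that $R_c$ is the number of nodes other than $a$ that are linked to $c$ but not to $a$. A second set of tokens, with numbers $R_b,R_d$, is defined in the same way for $b,d$.

Any two allocations with these numbers determine exactly one network of the class. Within a class, the two allocations are thus uniform and independent. Reallocating tokens is the "trade" of the Curveball sampling algorithm [15]. The independence of trades on disjoint pairs has also been used in the study of mixing times [16].

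Let $\epsilon_c=\min(1,x/R_c)$, with $\epsilon_c=1$ if $R_c=0$, and define

$$\xi_a=\begin{cases}1,&\alpha=c,\\ -(1-\epsilon_c),&\alpha=a.\end{cases}$$

Define $\xi_c$ by interchanging $a$ and $c$. The variables $\zeta_b,\zeta_d$ are obtained by replacing $(a,c,\alpha,x)$ with $(b,d,\beta,y)$. We show that $F_a\xi_a+F_c\xi_c$ has a nonnegative mean on every class.

If some node of $X$ is linked to neither $a$ nor $c$, then $F_a=F_c=0$. Otherwise let $j\le x$ be the number of nodes of $X$ that contribute a token to the first set, and put $R=R_a+R_c\ge j+1$. Then $F_a=f(k_a)$ if $a$ holds all of these $j$ tokens, and $F_a=0$ if it does not. The first event has probability $(R_a)_j/(R)_j$. Given that event, $\alpha=c$ has probability $(R_a-j)/(R-j)$, and $\alpha=a$ has probability $R_c/(R-j)$. Since $(1-\epsilon_c)R_c=(R_c-x)_+\le(R_c-j)_+$, the class mean satisfies

$$\overline{F_a\xi_a}\ \ge\ f(k_a)\,\frac{(R_a)_j\,\big[R_a-j-(R_c-j)_+\big]}{(R)_{j+1}}.\tag{5}$$

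If $R_c<j$, then $F_c=0$, and the right-hand side equals $f(k_a)(R_a)_{j+1}/(R)_{j+1}\ge0$. The case $R_a<j$ is symmetric. In the remaining case, adding Eq. (5) to its counterpart for $c$ gives

$$\overline{F_a\xi_a+F_c\xi_c}\ \ge\ \frac{(R_a-R_c)\,\big[f(k_a)(R_a)_j-f(k_c)(R_c)_j\big]}{(R)_{j+1}}\ \ge\ 0,$$

because $R_a-R_c=k_a-k_c$ and $f$ is nondecreasing.

The same argument applies to $b,d$. Independence of the two allocations now yields

$$\mathbb E\big[\chi Z\,(F_a\xi_a+F_c\xi_c)(G_b\zeta_b+G_d\zeta_d)\big]\ge0 .$$

Sum this over all ordered quadruples of distinct nodes outside $U$. The four products give equal sums, as is seen by relabeling $a\leftrightarrow c$ or $b\leftrightarrow d$. Hence

$$\sum_{a,b,c,d}\mathbb E\big[ZF_aG_bD\big]\le\sum_{a,b,c,d}\mathbb E\big[\chi ZF_aG_b\,(D+\xi_a\zeta_b)\big].\tag{6}$$

The last factor takes the following values.

| Missing pair | $D$ | $\xi_a\zeta_b$ | Sum |
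|---|---|---|---|
| $cd$ | $-1$ | $1$ | $0$ |
| $ab$ | $-1$ | $(1-\epsilon_c)(1-\epsilon_d)$ | $\le0$ |
| $ad$ | $+1$ | $-(1-\epsilon_c)$ | $\epsilon_c$ |
| $cb$ | $+1$ | $-(1-\epsilon_d)$ | $\epsilon_d$ |

Fix the network and the nodes $a,b$. The third row requires $A_{ab}=1$ and $A_{cb}=1$, which leaves at most $\Delta$ choices of $c$. For each of them there are at most $R_c$ choices of $d$, and $R_c\epsilon_c\le x$. This row contributes at most $x\Delta A_{ab}$, and the fourth row likewise at most $y\Delta A_{ab}$.

On the left of Eq. (6), the nodes $c,d$ avoid $U\cup\{a,b\}$. Whenever $F_aG_b\neq0$, we therefore have

$$\sum_{c,d}A_{cd}\ge M-2(|U|+2)\Delta,\qquad \sum_{c,d}A_{ad}A_{cb}\le(k_a-x)(k_b-y).$$

Inserting these estimates into Eq. (6) proves Eq. (4).

To remove a link $uv$ from the motif, fix the images of its other $h-2$ nodes and call this set $U$. Let $X$ and $Y$ be the images of the remaining neighbors of $u$ and $v$, and let $Z$ collect all factors that belong to $U$. Since $x+y\le2(q-1)$, the bracket in Eq. (4) is at least $M_H$. The link is thus replaced by $(k_a-x)_+(k_b-y)_+/M_H$. The new factors are nondecreasing in the degrees, so they can be absorbed into the node weights and the step can be repeated. After $m$ steps,

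$$\mathbb E\,n_H\le M_H^{-m}\sum_{\phi\ \text{injective}}\ \prod_v (k_{\phi(v)})_{q_v}.\tag{7}$$

Dropping injectivity gives Eq. (2).

For Eq. (3), suppose first that $H$ is a disjoint union of stars. Counting each star separately gives $n_H\le M^{-m}\prod_vS_{q_v}$ in every network. Otherwise some link can be deleted without isolating a node, so $n_H\le M^{m-1}$. If $\Delta\ge q+M^{1-1/(2m)}$, then

$$M^{-m}\prod_vS_{q_v}\ge M^{-m}(\Delta-q)^{2m}\ge M^{m-1}\ge n_H .$$

For smaller $\Delta$, Eq. (3) follows from Eq. (2). This completes the proof.

Let us now turn to the small-world properties, beginning with the transitivity $C_T=t/S_2$, where $t$ is six times the number of triangles. For $M>8\Delta$, Eq. (2) gives

$$\mathbb E\,C_T\le C'\left(1-\frac{8\Delta}{M}\right)^{-3}.\tag{8}$$

If $C'\ge1$, then $C_T\le C'$ trivially. If $C'<1$, then $\Delta(\Delta-1)\le S_2<M^{3/2}$, so $\Delta=O(M^{3/4})$. Thus $\mathbb E\,C_T\le[1+O(M^{-1/4})]\,C'$ for every degree sequence. A correction of order $\Delta/M$ is unavoidable in Eq. (8), since the complete graph has $C_T/C'=1+3/N+O(N^{-2})$.

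The bound also controls fluctuations. Expand $t^r$ as a sum over $r$ ordered triples of nodes, and group the terms by their pattern of coinciding nodes. Each pattern is a motif with $h\le3r$ and $q\le2r$. For $M>10r\Delta$, Eq. (7) applies with $M_H$ replaced by $M-10r\Delta$.

Put $\nu_r=S_2/(M-10r\Delta)$ and sum over the triples one after another. A triple with three new links contributes a factor of at most $\nu_r^3$. Using $(\Delta-1)^2\le S_2$, triples that reuse one, two or three earlier links contribute at most $18r\nu_r^2$, $27r^2\nu_r$ and $27r^3$, respectively. Therefore

$$\mathbb E\,t^r\le(\nu_r+6r)^{3r}.$$

For $0<\varepsilon\le1$, the event $C_T\ge(1+\varepsilon)C'$ means $t\ge(1+\varepsilon)\nu^3$, and it is empty unless $C'<1$. Choose $r=\lfloor c\,\varepsilon\min(\nu,M^{1/4})\rfloor$ with $c$ a small absolute constant, so that $(\nu_r+6r)^3\le(1+\varepsilon/2)\nu^3$. Markov's inequality then gives

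$$\Pr\big[C_T\ge(1+\varepsilon)C'\big]\le2\exp\big[-c_1\varepsilon^2\min(\nu,M^{1/4})\big],\tag{9}$$

with an absolute constant $c_1>0$.

The quantity reported in Ref. [2] is not $C_T$ but the node average $C=\langle C_w\rangle$. Here $C_w$ is the fraction of linked pairs among the neighbors of $w$, and we set $C_w=0$ if $k_w=1$. This definition gives the triangles at weakly connected nodes a larger weight, so the monotonicity used above is lost. The outcome is governed by

$$\theta=\frac{(\nu+1)^3}{M}=\frac{\langle k^2\rangle^3}{N\langle k\rangle^4}.$$

For any fixed $\theta_0<27/4$, all degree sequences with $\nu\ge1$ and $\theta\le\theta_0$ satisfy

$$\mathbb E\,C\le\frac{(1+o(1))\,C'}{\big(1-\sqrt{4\theta/27}\,\big)^{2}}.\tag{10}$$

For any $\theta_0>27/4$, in contrast, there are sequences with $\theta\le\theta_0$ for which $C'\to0$ while $C$ stays bounded away from zero. Cauchy–Schwarz gives $J/M\le\theta^{1/4}$, so Ref. [8] covers the limit $\theta\to0$.

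To derive Eq. (10), let $\sigma^2=\sum_ik_i^2$ and

$$\mu=M-3\Delta-\frac{2\sigma^3}{\sqrt{27}\,(M-9\Delta)},$$

and assume $M>9\Delta$ and $\mu>0$. Fix a node $w$ with $k_w\ge2$. Equation (4) with $U=X=Y=\{w\}$ gives

$$k_w(k_w-1)\,\mathbb E\,C_w\le\frac{1}{M-8\Delta}\,\mathbb E\sum_{a\ne b}(k_a-1)(k_b-1)A_{wa}A_{wb}.\tag{11}$$

It remains to remove the two links at $w$. Take either $U=\{w\}$ and $Z=1$, or $U=\{w,b\}$ and $Z=A_{wb}$, and put

$$\Psi=\mathbb E\Big[Z\sum_{a\notin U}(k_a-1)A_{wa}\Big].$$

Given $ZA_{wa}=1$, call an oriented link $cd$ free if $c,d\notin U\cup\{a\}$ and $A_{ca}=A_{wd}=0$. Replacing $wa,cd$ by $wd,ca$ preserves $Z$ and the degrees. This move can be reversed in at most $(k_w-|U|+1)k_a$ ways, so

$$\mathbb E\big[ZA_{wa}\cdot\#\{\text{free links}\}\big]\le(k_w-|U|+1)\,k_a\,\mathbb E Z.\tag{12}$$

The oriented links that are not free are of three kinds. Those in which $d$ is $w$ or a neighbor of $w$ number at most $\sigma\sqrt{k_w+1}$, by Cauchy–Schwarz. Those with $c\in U\cup\{a\}$ number at most $3\Delta$. The others number at most $\sum_{c\notin U}A_{ac}k_c$.

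The third kind is controlled by Eq. (4) with $X=\{w\}$, $Y=\emptyset$, $f(k)=k-1$ and $g(k)=k$:

$$\mathbb E\Big[Z\sum_{a\ne c}(k_a-1)A_{wa}A_{ac}k_c\Big]\le\frac{\Psi\,\max_a k_a(\sigma^2-k_a^2)}{M-9\Delta}\le\frac{2\sigma^3\,\Psi}{\sqrt{27}\,(M-9\Delta)}.$$

Multiply Eq. (12) by $k_a-1$ and sum over $a$. With $u_w=\sigma\sqrt{k_w+1}/\mu$, the result is

$$\mu(1-u_w)\,\Psi\le(k_w-|U|+1)\,S_2\,\mathbb EZ .$$

Using this inequality twice in Eq. (11), we obtain for $u_w<1$

$$\mathbb E\,C_w\le\frac{C_0}{(1-u_w)^2},\qquad C_0=\frac{S_2^2}{(M-8\Delta)\,\mu^2}.$$

For $u\le1/2$ one has $(1-u)^{-2}\le1+2u+8u^2$. For $u_w>1/2$ we use $C_w\le1\le16u_w^4$. Averaging over $w$, with $\eta=\sigma\sqrt{\langle k\rangle+1}/\mu$, gives a bound for finite networks:

$$\mathbb E\,C\le C_0\,(1+2\eta+8\eta^2)+\frac{16\,\sigma^4\langle(k+1)^2\rangle}{\mu^4}.\tag{13}$$

If $\theta\le\theta_0<27/4$, then $\Delta\le\sigma=\theta^{1/6}M^{2/3}=o(M)$ and $\mu/M=1-\sqrt{4\theta/27}+o(1)$. Moreover, $\langle k\rangle\le\nu+1$ implies $(\nu+1)^2\le\theta_0N$. For $\nu\ge1$, both $\eta^2$ and the ratio of the last term of Eq. (13) to $C'$ are $O(\nu/N)=o(1)$. Equation (10) follows.

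To see that the threshold is sharp, fix $\lambda>0$ and let $z$ be a large even integer. Take $n=z^2/2$ nodes of degree $z+1$, a further $n'=2\lfloor\lambda n/2\rfloor$ nodes of degree 2, and one hub of degree $n+n'$. The sequence is realized by joining the hub to all nodes of a $z$-regular graph and of a matching.

In every realization the hub is linked to all other nodes, so each node of degree 2 has $C_w=1$. Hence $C\ge\lambda/(1+\lambda)-o(1)$. On the other hand, $M\sim z^3/2$ and $\sigma^2\sim z^4[(1+\lambda)^2+2]/4$, which gives

$$C'=O(1/z),\qquad \theta\to\tfrac14\big[(1+\lambda)^2+2\big]^3 .$$

The limit of $\theta$ approaches $27/4$ as $\lambda\to0$. As a general upper bound on the node average, $C'$ is therefore false.

Path lengths are treated by taking $H$ to be a path. Let $P_j$ count the oriented self-avoiding paths with $j$ links. Then $P_1=M$ and $P_2=M\nu$ exactly. For $M>2(j+2)\Delta$, Eq. (2) gives

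$$\mathbb E\,P_j\le M\nu^{\,j-1}\left(1-\frac{2(j+2)\Delta}{M}\right)^{-j}.\tag{14}$$

For $\nu\ge1+\varepsilon$ with $\varepsilon>0$ fixed, and any integer $1\le\ell\le\ell'$, the mean fraction of node pairs within distance $\ell$ is consequently at most

$$(1+o(1))\,\frac{\nu}{\nu-1}\,\nu^{-(\ell'-\ell)}.\tag{15}$$

Indeed, if $\Delta\le M^{9/10}$, the correction in Eq. (14) tends to one for all $j\le\ell'=O(\ln M)$, and we sum over $j\le\ell$. If $\Delta>M^{9/10}$, then $\nu\ge M^{4/5}/2$ and $\ell'<3$ for large $M$, so only the exact values $P_1$ and $P_2$ are needed. Typical distances can thus fall below $\ell'$ by no more than a bounded amount.

These bounds can be evaluated for the e-mail network of Ref. [2] from three reported numbers: $N=59{,}912$, $\langle k\rangle=2.88$ and $C'=0.0187$. They correspond to $\nu\approx57$ and $\theta\approx1.1$, which is below $27/4$ but not small. Allowing for the rounding of the last digits, they imply

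$$172{,}247\le M\le172{,}847,\qquad S_2\le9.84\times10^6,\qquad\sigma\le3165,\qquad\Delta\le3137 .$$

It follows that $\mu\ge7.8\times10^4$, $C_0\le0.109$, $\eta\le0.08$ and $\langle(k+1)^2\rangle\le174$. Equations (8) and (13) yield

$$\mathbb E\,C_T<0.031,\qquad \mathbb E\,C<0.14 .$$

The reported value $C=0.156$ thus exceeds the null mean for every degree sequence compatible with these numbers. The margin is smaller than a comparison with $C'$ suggests, as the bound must cover the least favorable sequence.

For the distances, applying Eq. (4) to the middle link alone gives $\mathbb E\,P_3\le S_2^2/(M-10\Delta)<6.9\times10^8$. On average, fewer than 20% of the node pairs of the null model are within distance three, although the estimate quoted in Ref. [2] is $\ell'=3.43$.

These statements concern the logged network and the null model chosen in Ref. [2]. They do not correct for sampling at a single server, and they do not test the measured exponent.

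How far can an e-mail virus spread in such a network? Suppose that each link transmits it independently with probability $p$, so that an outbreak is a cluster of bond percolation. Generating functions predict the threshold $p=1/\nu$ [17] and a formula for the mean outbreak size below it [18]. The threshold has been proved under convergence assumptions on the degrees [19]. For much more general sequences, criteria are known for the existence of a giant component and for a vanishing threshold [20].

Let $\bar s$ be the mean size of an outbreak started at a random node. For every degree sequence, and for $p\nu\le1-\varepsilon$ with $\varepsilon>0$ fixed, we obtain

$$\bar s\le1+(1+o(1))\,\frac{p\langle k\rangle}{1-p\nu}.\tag{16}$$

The formula of Ref. [18] is therefore a universal asymptotic upper bound.

For the proof, note that $N(\bar s-1)$ is the mean number of ordered pairs of distinct nodes joined by a transmitting path. Suppose first that $\Delta\le M^{9/10}$, and put $L=1+\lceil6\varepsilon^{-1}\ln M\rceil$. Either a joined pair has a transmitting path with fewer than $L$ links, or some transmitting path has $L$ links. There are at most $M^2$ pairs, so Eq. (14) gives

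$$N(\bar s-1)\le\sum_{j<L}p^j\,\mathbb EP_j+M^2p^L\,\mathbb EP_L\le\rho\,pM\left[\frac1{1-\rho p\nu}+M^2(\rho p\nu)^{L-1}\right],$$

where $\rho=[1-2(L+2)\Delta/M]^{-1}\to1$. For large $M$ we have $\rho p\nu\le1-\varepsilon/2$, and the last term in the bracket is at most $1/M$.

If instead $\Delta>M^{9/10}$, then $p\le2M^{-4/5}$. A path with $j$ links is determined by $\lceil(j+1)/2\rceil$ of its oriented links, so $P_j\le M^{1+j/2}$. Paths with $j\ge3$ then contribute $pM\cdot O(M^{-1/10})$. The shorter ones contribute $pM(1+p\nu)\le pM/(1-p\nu)$. This proves Eq. (16).

Since $p\langle k\rangle\le p(\nu+1)\le2$, outbreaks below $p=1/\nu$ have bounded mean size. The squared size of the largest cluster has mean at most $N\bar s=O(N)$. Hence the correlations that hubs induce in a simple network cannot push the epidemic threshold below $1/\nu$.

The same result gives a guarantee for targeted immunization. Protect a fixed set $I$ of nodes with total degree $K<M/2$. Given the links at $I$, the remaining network is again uniform, with reduced degrees whose sum is at least $M-2K$. Applying Eq. (16) to its non-isolated nodes shows that the mean outbreak size stays bounded whenever

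$$p\sum_{i\notin I}k_i(k_i-1)\le(1-\varepsilon)(M-2K).$$

In conclusion, the configuration-model count of any fixed motif is an asymptotic upper bound on its mean number in a random simple network, whatever the degree sequence. This makes the estimates used for e-mail networks rigorous one-sided bounds for transitivity, distances and virus outbreaks, including at degree exponents below two. For the node-averaged clustering coefficient, the estimate survives up to a constant factor for $\theta<27/4$ and can fail by an unbounded factor above this value. The measured e-mail network lies in the first regime, and its reported clustering exceeds the mean produced by its degrees alone.

---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] H. Ebel, L.-I. Mielsch, and S. Bornholdt, Phys. Rev. E **66**, 035103(R) (2002). Numerical values are taken from arXiv:cond-mat/0201476.

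[3] M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. E **64**, 026118 (2001).

[4] J. Davidsen, H. Ebel, and S. Bornholdt, Phys. Rev. Lett. **88**, 128701 (2002).

[5] S. Maslov, K. Sneppen, and A. Zaliznyak, Physica A **333**, 529 (2004).

[6] J. Park and M. E. J. Newman, Phys. Rev. E **68**, 026112 (2003).

[7] B. D. McKay, Congr. Numer. **33**, 213 (1981).

[8] P. Gao and Y. Ohapkin, arXiv:2007.02216.

[9] J. Larkin, B. D. McKay, and F. Tian, arXiv:2510.24276.

[10] P. Gao, R. van der Hofstad, A. Southwell, and C. Stegehuis, Electron. J. Combin. **27**(3), P3.19 (2020).

[11] S. Chatterjee, P. Diaconis, and A. Sly, Ann. Appl. Probab. **21**, 1400 (2011).

[12] C. Greenhill, M. Isaev, and B. D. McKay, arXiv:1801.09813.

[13] B. Mehrdad, arXiv:2611.02191.

[14] Y. Baek, D. Kim, M. Ha, and H. Jeong, Phys. Rev. Lett. **109**, 118701 (2012).

[15] N. D. Verhelst, Psychometrika **73**, 705 (2008); G. Strona *et al.*, Nat. Commun. **5**, 4114 (2014); C. J. Carstens, A. Berger, and G. Strona, arXiv:1609.05137.

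[16] W. Fu, Q. Qin, and G. Wang, arXiv:2606.22636.

[17] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995); R. Cohen, K. Erez, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. **85**, 4626 (2000).

[18] M. E. J. Newman, Phys. Rev. E **66**, 016128 (2002).

[19] N. Fountoulakis, arXiv:math/0703269; S. Janson, arXiv:0804.1656.

[20] F. Joos, G. Perarnau, D. Rautenbach, and B. Reed, Probab. Theory Relat. Fields **170**, 263 (2018); N. Fountoulakis, F. Joos, and G. Perarnau, arXiv:1611.08496.
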